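\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[scale=0.85,centering,foot=1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\Natural}{\mathbb{Z}_{\geq 0}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\norm}[1]{\|{#1}\|}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\sign}{sgn}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Convergence Proof for Online Sparse Estimation using
  Projections onto Weighted $\ell_1$ Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper gives a short proof of the convergence theorem of Kopsinis,
Slavakis and Theodoridis for adaptive projections onto hyperslabs and
weighted $\ell_1$ balls. The proof follows one scalar sequence, the
weighted sum of the lengths of the projection steps made at each time
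instant. A telescoping inequality shows that this sequence is
summable. Since it bounds both the movement of the estimates and their
distance from every set in use, the estimates converge and the
distances vanish for the same reason. A convex combination then
locates the limit. The only result quoted in the proof is the
characterization of the metric projection. The theorem is obtained in
full, with explicit bounds and under a weaker condition on the
extrapolation parameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

A signal or a system is sparse when only a few of its coefficients
matter. If the measurements arrive one at a time, this knowledge has
to be built into a recursion of low cost. Kopsinis, Slavakis and
Theodoridis \cite{KST} did so by set theoretic means. Each measurement
defines a hyperslab, and sparsity is expressed by a weighted $\ell_1$
ball that changes with the estimate. Their algorithm takes an
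extrapolated average of projections onto the latest hyperslabs, in the
manner of \cite{Pierra,Combettes}, and projects the outcome onto the
ball. Their main result, \cite[Theorem~2]{KST}, says that the estimates
converge to a point arbitrarily close to points which satisfy all but
finitely many of the constraints.

The proof in \cite{KST} goes through the Adaptive Projected Subgradient
Method (APSM) of Yamada and Ogura \cite{YO}. Auxiliary loss functions
are constructed, the recursion is rewritten as a subgradient
projection, and the subgradients and normalizing factors are shown to
be bounded. Three results are imported from \cite{YO}: a composition
rule, a convergence criterion and a distance estimate. Two arguments
by contradiction along subsequences are also needed. Later studies
have enlarged this framework to families of quasi-nonexpansive
mappings \cite{SY}, to networks \cite{CSKT}, and to perturbed
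iterations \cite{FCS}; both \cite{SY} and \cite{FCS} rely on the
criterion of \cite{YO} or on an extension of it. Even if the loss
functions are set aside in favor of textbook tools, two separate
mechanisms remain. A quadratic Fej\'er inequality makes the distances
from the sets vanish, and Raik's theorem \cite[Proposition~5.10]{BC}
makes the estimates converge. Raik's theorem bounds the net
displacements, and these do not directly control the distance from a
single hyperslab, because different projections may cancel.

Here, one mechanism does both jobs. The assumptions of \cite{KST}
provide a Euclidean ball which lies in all but finitely many of the
sets. We insert this ball into the defining inequality of each
projection, \textit{before} the projections are combined. The squared
distance from its center is then seen to drop by a fixed multiple of
the weighted sum of the lengths of the individual steps, a quantity in
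which nothing can cancel. No loss function, subgradient, composition
rule, theorem on Fej\'er sequences or subsequence is required.

The devices that we use are classical. Testing an inequality at a
boundary point of an interior ball is the idea behind Raik's theorem.
Our Lemma~\ref{lem:margin} occurs in the proof of
\cite[Lemma~3.1]{KRZ}, which follows \cite{BWWX}. The closest estimate
known to us is that of Kolobov, Reich and Zalas
\cite[Lemma~3.2]{KRZ}, who obtain a linear decrease for averaged,
overrelaxed steps in order to prove finite termination. There, the
relaxation parameter is at most $2$, and the last projection is onto a
fixed set and does not contribute to the decrease. The convex
combination at the end of our proof is that of Gubin, Polyak and Raik
\cite{GPR}, and the description of the limit comes from \cite{YO}. Our
contribution is to count all the steps of the extrapolated recursion,
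including the one onto the moving ball, in a single inequality, and to
deduce the theorem from it.

Sections~\ref{sec:model} and \ref{sec:algo} recall the problem and the
algorithm. Section~\ref{sec:projections} concerns the projection
mappings, Section~\ref{sec:convergence} states the convergence theorem,
and Section~\ref{sec:conclusions} concludes. The proof of that theorem
occupies Appendix~\ref{app:analysis}, which is independent of
Appendix~\ref{app:ball}.

\section{Problem description}\label{sec:model}

We work in $\Real^L$ with the Euclidean norm $\norm{\cdot}$. The
non-negative integers are denoted by $\Natural$, and
$\overline{j_1,j_2}:=\{j_1,\ldots,j_2\}$. For $\rho\geq 0$, let
$B[\bm{f},\rho]:=\{\bm{g}:\norm{\bm{g}-\bm{f}}\leq\rho\}$. The distance
from $\bm{x}$ to a set $C$ is $d(\bm{x},C)$. If $C$ is nonempty, closed
and convex, then $P_C(\bm{x})$ is its unique point nearest to $\bm{x}$.
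For a sequence of sets, $\liminf_{n}C_n:=\bigcup_{n\geq 0}\bigcap_{m\geq
  n}C_m$, and a bar over a set denotes closure.

A sparse vector $\bm{h}_*$ is observed through the noisy measurements
$y_n=\bm{x}_n^T\bm{h}_*+v_n$, $n\in\Natural$. Given $\epsilon\geq 0$,
$\delta>0$, and vectors $\bm{w}_n$ with positive entries, define the
\textit{hyperslabs} and the \textit{weighted $\ell_1$ balls}
\begin{equation*}
S_n:=\{\bm{h}:\ |\bm{h}^T\bm{x}_n-y_n|\leq\epsilon\},\qquad
K_n:=\Bigl\{\bm{h}:\ \sum_{i=1}^L w_{n,i}|h_i|\leq\delta\Bigr\}.
\end{equation*}
These are the closed convex sets $S_n[\epsilon]$ and
$B_{\ell_1}[\bm{w}_n,\delta]$ of \cite{KST}. The hyperslabs are taken to
be nonempty, so that the algorithm is defined. One seeks a point common
to all these sets from some time instant on.

\section{The algorithmic framework}\label{sec:algo}

\noindent{\bf Algorithm \cite{KST}.} Fix an integer $q\geq 1$ and a
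point $\bm{h}_0\in\Real^L$. At time $n$, let
$\mathcal{J}_n:=\overline{\max\{0,n-q+1\},n}$, choose weights
$\omega_j^{(n)}>0$, $j\in\mathcal{J}_n$, whose sum is $1$, and compute
\begin{equation}
\bm{p}_{n,j}:=P_{S_j}(\bm{h}_n)-\bm{h}_n,\qquad
\bm{u}_n:=\bm{h}_n+\mu_n\sum_{j\in\mathcal{J}_n}\omega_j^{(n)}\bm{p}_{n,j},
\qquad \bm{h}_{n+1}:=P_{K_n}(\bm{u}_n).\label{algo}
\end{equation}
The extrapolation parameter is $\mu_n=\lambda_n\mathcal{M}_n$, where
$\lambda_n\in(0,2)$ and
\begin{equation}
\mathcal{M}_n:=\frac{\sum_{j\in\mathcal{J}_n}\omega_j^{(n)}
  \norm{\bm{p}_{n,j}}^2}{\norm{\sum_{j\in\mathcal{J}_n}\omega_j^{(n)}
    \bm{p}_{n,j}}^2},\label{Mn}
\end{equation}
with $\mathcal{M}_n:=1$ if the denominator vanishes. Since
$\norm{\cdot}^2$ is convex, $\mathcal{M}_n\geq 1$.

In \cite{KST}, the vector $\bm{w}_n$ is computed from $\bm{h}_n$. This
causes no difficulty: we argue along one run of the algorithm, for
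which the sets $K_n$ are fixed, however they were chosen.

\section{Projections onto Closed Convex Sets}\label{sec:projections}

\begin{fact}[see, e.g., {\cite[Chapter~3]{BC}}]\label{fact:projection}
Let $C$ be nonempty, closed and convex. A point $\bm{z}\in C$ equals
$P_C(\bm{x})$ if and only if $(\bm{z}-\bm{x})^T(\bm{g}-\bm{z})\geq 0$,
$\forall\bm{g}\in C$.\qed
\end{fact}

The convergence proof needs no formula for the projections. For
completeness, we also record the procedure of \cite[Theorem~1]{KST} for
computing $P_{K_n}$, with the index $n$ suppressed. The sorting step in
\cite{KST} serves to list each set $A_l$ below as an initial segment.

\begin{theorem}\label{thm:ball}
Let $\bm{h}\notin K$. Starting from $A_1:=\overline{1,L}$, define
\begin{equation*}
\theta_l:=\frac{\sum_{i\in A_l}w_i|h_i|-\delta}{\sum_{i\in A_l}w_i^2},
\qquad A_{l+1}:=\{i\in A_l:\ |h_i|>\theta_l w_i\}.
\end{equation*}
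Then $A_{l+1}=A_l$ for some $l\leq L$. For this $l$, the projection
$P_K(\bm{h})$ is the vector $\bm{z}$ with
$z_i:=\sign(h_i)(|h_i|-\theta_l w_i)$ for $i\in A_l$, and $z_i:=0$
otherwise.\qed
\end{theorem}

\begin{proof}
See Appendix~\ref{app:ball}. The argument is the known one for
Michelot's algorithm \cite{Michelot} and its weighted version
\cite{PAGB}, and no novelty is claimed for it.
\end{proof}

\section{Convergence Properties of the Algorithm}\label{sec:convergence}

Let $\Omega_n:=K_n\cap\bigcap_{j\in\mathcal{J}_n}S_j$. The hypotheses
are those of \cite{KST}.

\medskip
\noindent{\bf Assumptions.}
\begin{enumerate}
\item\label{ass:nonempty} For some $z_0\in\Natural$, the set
  $\Omega:=\bigcap_{n\geq z_0}\Omega_n$ is nonempty.
\item\label{ass:lambda} For some $\epsilon''>0$, we have
  $\lambda_n\in[\epsilon'',2-\epsilon'']$, $\forall n\in\Natural$.
\item\label{ass:interior} $\interior(\Omega)\neq\emptyset$.
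\item\label{ass:omega} $\check{\omega}:=\inf\{\omega_j^{(n)}:\
  j\in\mathcal{J}_n,\ n\in\Natural\}>0$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~2]{KST}}]\label{thm:main}
Under these assumptions, the estimates \eqref{algo} behave as follows.
\begin{enumerate}
\item They never move away from $\Omega$: $d(\bm{h}_{n+1},\Omega)\leq
  d(\bm{h}_n,\Omega)$, $\forall n\geq z_0$.
\item They approach the hyperslabs: $\lim_{n\to\infty}
  \max_{j\in\mathcal{J}_n}d(\bm{h}_n,S_j)=0$.
\item They approach the weighted $\ell_1$ balls:
  $\lim_{n\to\infty}d(\bm{h}_n,K_n)=0$.
\item They converge to a point $\tilde{\bm{h}}_*$, and
\begin{equation*}
\tilde{\bm{h}}_*\in\overline{\liminf_{n\to\infty}\Omega_n}\subset
\Bigl(\overline{\liminf_{n\to\infty}K_n}\Bigr)\cap
\Bigl(\overline{\liminf_{n\to\infty}\textstyle
  \bigcap_{j\in\mathcal{J}_n}S_j}\Bigr).
\end{equation*}
\end{enumerate}\qed
\end{theorem}

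\begin{proof}
See Appendix~\ref{app:analysis}.
\end{proof}

\begin{remark}\label{rem:fewer}
The proof in \cite{KST} shows that some of the claims need only some
of the assumptions, and nothing of this is lost. Part~1 needs only
Assumption~\ref{ass:nonempty}, and the existence of the limit needs
only Assumptions~\ref{ass:nonempty} and \ref{ass:interior}. Part~2
holds without Assumption~\ref{ass:interior}, and Part~3 without
Assumptions~\ref{ass:interior} and \ref{ass:omega}; see
Appendix~\ref{app:fewer}.\qed
\end{remark}

\begin{remark}\label{rem:more}
The proof yields somewhat more than is stated. If
$B[\bm{f},\rho]\subset\Omega$ with $\rho>0$, then by \eqref{summable}
and \eqref{dominates} each of the series
\begin{equation*}
\sum_{n\geq z_0}\norm{\bm{h}_{n+1}-\bm{h}_n},\qquad
\sum_{n\geq z_0}d(\bm{h}_n,K_n),\qquad
\epsilon''\check{\omega}\sum_{n\geq z_0}\max_{j\in\mathcal{J}_n}d(\bm{h}_n,S_j)
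\end{equation*}
is at most $\norm{\bm{h}_{z_0}-\bm{f}}^2/(2\rho)$. In
Theorem~\ref{thm:main}, Assumption~\ref{ass:lambda} can be weakened to
$\epsilon''\leq\mu_n\leq 2\mathcal{M}_n$, since the proof uses nothing
else about $\mu_n$. The proof also applies unchanged to arbitrary
nonempty closed convex sets $S_n$, $K_n$ in a real Hilbert space, with
convergence in norm.\qed
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The convergence theorem of \cite{KST} was derived directly from the
characterization of the metric projection. An interior point of the
intersection bounds the total weighted length of all the projection
steps. This one bound gives both the convergence of the estimates and
the decay of their distances from the sets, without the APSM theory.

\appendix

\section{The projection onto the weighted $\ell_1$ ball}\label{app:ball}

We prove Theorem~\ref{thm:ball}. By definition, $\sum_{i\in
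  A_l}w_i(|h_i|-\theta_l w_i)=\delta>0$. Some term is therefore
positive, so the nested sets $A_l$ stay nonempty and stabilize at some
$l\leq L$. Deleting the non-positive terms gives $\sum_{i\in
  A_{l+1}}w_i(|h_i|-\theta_l w_i)\geq\delta$, that is,
$\theta_{l+1}\geq\theta_l$. Also, $\theta_1>0$ because $\bm{h}\notin
K$. The final threshold $\theta$ is thus positive, with $|h_i|>\theta
w_i$ for every retained index and $|h_i|\leq\theta w_i$ for every
deleted one. It follows that $\sum_i w_i|z_i|=\delta$, and that
$|h_i-z_i|\leq\theta w_i$ and $(h_i-z_i)z_i=\theta w_i|z_i|$ for all
$i$. Hence $(\bm{h}-\bm{z})^T\bm{g}\leq\theta\delta=
(\bm{h}-\bm{z})^T\bm{z}$, $\forall\bm{g}\in K$, and
Fact~\ref{fact:projection} gives $\bm{z}=P_K(\bm{h})$.\qed

\section{The proof of Theorem~\ref{thm:main}}\label{app:analysis}

\subsection{Preliminaries.}

\begin{lemma}\label{lem:margin}
Let a closed convex set $C$ contain $B[\bm{f},\rho]$, where $\rho\geq
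0$. For any $\bm{x}$, the step $\bm{p}:=P_C(\bm{x})-\bm{x}$ satisfies
$\bm{p}^T(\bm{f}-\bm{x})\geq\norm{\bm{p}}^2+\rho\norm{\bm{p}}$.\qed
\end{lemma}

\begin{proof}
This is clear if $\bm{p}=\bm{0}$. Otherwise, take
$\bm{g}:=\bm{f}-\rho\bm{p}/\norm{\bm{p}}\in C$ in
Fact~\ref{fact:projection}, to get
$0\leq\bm{p}^T(\bm{g}-\bm{x}-\bm{p})=
\bm{p}^T(\bm{f}-\bm{x})-\rho\norm{\bm{p}}-\norm{\bm{p}}^2$.
\end{proof}

\subsection{The proof of the four claims.}\label{app:proof}

Let $n\geq z_0$ and $B[\bm{f},\rho]\subset\Omega$, with $\rho\geq 0$.
Denote the step onto the weighted ball by
$\bm{c}_n:=\bm{h}_{n+1}-\bm{u}_n$. With sums over $j\in\mathcal{J}_n$,
put
\begin{equation*}
\ell_n:=\mu_n\sum_j\omega_j^{(n)}\norm{\bm{p}_{n,j}}+\norm{\bm{c}_n},
\qquad s_n:=\mu_n\sum_j\omega_j^{(n)}\norm{\bm{p}_{n,j}}^2.
\end{equation*}
By \eqref{Mn}, $\norm{\bm{u}_n-\bm{h}_n}^2\leq\lambda_n s_n$. Expand the
squares, and apply Lemma~\ref{lem:margin} to each $\bm{p}_{n,j}$ and to
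$\bm{c}_n$:
\begin{align*}
\norm{\bm{h}_n-\bm{f}}^2-\norm{\bm{u}_n-\bm{f}}^2
&=2\mu_n\sum_j\omega_j^{(n)}\bm{p}_{n,j}^T(\bm{f}-\bm{h}_n)
  -\norm{\bm{u}_n-\bm{h}_n}^2\\
&\geq 2\rho\mu_n\sum_j\omega_j^{(n)}\norm{\bm{p}_{n,j}}+(2-\lambda_n)s_n,\\
\norm{\bm{u}_n-\bm{f}}^2-\norm{\bm{h}_{n+1}-\bm{f}}^2
&=2\bm{c}_n^T(\bm{f}-\bm{u}_n)-\norm{\bm{c}_n}^2
 \geq 2\rho\norm{\bm{c}_n}+\norm{\bm{c}_n}^2.
\end{align*}
Adding these, we obtain
\begin{equation}
\norm{\bm{h}_n-\bm{f}}^2-\norm{\bm{h}_{n+1}-\bm{f}}^2\geq
2\rho\ell_n+(2-\lambda_n)s_n+\norm{\bm{c}_n}^2\geq 2\rho\ell_n.\label{key}
\end{equation}

\medskip
\noindent\textit{Part 1.} With $\rho=0$, \eqref{key} gives
$\norm{\bm{h}_{n+1}-\bm{f}}\leq\norm{\bm{h}_n-\bm{f}}$ for every
$\bm{f}\in\Omega$. Take the infimum over $\bm{f}$.

\medskip
\noindent\textit{Parts 2 and 3.} By Assumption~\ref{ass:interior}, we
may fix $B[\bm{f},\rho]\subset\Omega$ with $\rho>0$. Summing \eqref{key}
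gives
\begin{equation}
\sum_{n\geq z_0}\ell_n\leq\frac{\norm{\bm{h}_{z_0}-\bm{f}}^2}{2\rho}.
\label{summable}
\end{equation}
Since $\bm{h}_{n+1}\in K_n$, $\norm{\bm{p}_{n,j}}=d(\bm{h}_n,S_j)$ and
$\mu_n\omega_j^{(n)}\geq\epsilon''\check{\omega}$, the definition of
$\ell_n$ shows that
\begin{equation}
d(\bm{h}_n,K_n)\leq\norm{\bm{h}_{n+1}-\bm{h}_n}\leq\ell_n,\qquad
\epsilon''\check{\omega}\max_{j\in\mathcal{J}_n}d(\bm{h}_n,S_j)\leq\ell_n.
\label{dominates}
\end{equation}
Both claims follow, because $\ell_n\to 0$.

\medskip
\noindent\textit{Part 4.} By \eqref{summable} and \eqref{dominates},
$\sum_n\norm{\bm{h}_{n+1}-\bm{h}_n}<\infty$, so $\bm{h}_n$ converges to
some $\tilde{\bm{h}}_*$. Fix $t\in(0,1)$. By this convergence and
Parts~2 and 3, for all large $n$, each set $C$ among $K_n$ and $S_j$,
$j\in\mathcal{J}_n$, has a point $\bm{g}:=P_C(\bm{h}_n)$ with
$\norm{\tilde{\bm{h}}_*-\bm{g}}\leq t\rho$. Then
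\begin{equation*}
(1-t)\tilde{\bm{h}}_*+t\bm{f}
=(1-t)\bm{g}+t\Bigl(\bm{f}+\frac{1-t}{t}(\tilde{\bm{h}}_*-\bm{g})\Bigr)\in C,
\end{equation*}
because the point in large parentheses lies in $B[\bm{f},\rho]\subset
C$, and $C$ is convex. Thus $(1-t)\tilde{\bm{h}}_*+t\bm{f}\in\Omega_n$
for all large $n$. Letting $t\downarrow 0$ gives
$\tilde{\bm{h}}_*\in\overline{\liminf_n\Omega_n}$. The remaining
inclusion holds since $\Omega_n$ is contained in $K_n$ and in
$\bigcap_{j\in\mathcal{J}_n}S_j$.\qed

\subsection{The proof of Remark~\ref{rem:fewer}.}\label{app:fewer}

The assertions about Part~1 and the existence of the limit can be read
off the proof above. If Assumption~\ref{ass:interior} is dropped, sum
the first inequality in \eqref{key} with $\rho=0$. As
$2-\lambda_n\geq\epsilon''$, we get $s_n\to 0$ and
$\bm{c}_n\to\bm{0}$. Parts~3 and 2 now follow, respectively, from
\begin{equation*}
d(\bm{h}_n,K_n)\leq\norm{\bm{u}_n-\bm{h}_n}+\norm{\bm{c}_n}
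\leq\sqrt{2s_n}+\norm{\bm{c}_n},\qquad
\epsilon''\check{\omega}\max_{j\in\mathcal{J}_n}d(\bm{h}_n,S_j)^2\leq s_n.
\end{equation*}
Only the second of these involves Assumption~\ref{ass:omega}.\qed

\end{document}
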